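\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{Compact simple Lie groups, tensor contractions, and the stability of Yang--Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that compact simple Lie groups need not be Yang--Mills unstable in the sense of Kobayashi, Ohnita and Takeuchi. Every compact simple Lie group of sufficiently large rank, other than $SU(n)$, $Sp(n)$, $Spin(n)$ and $SO(n)$, carries a non-flat connection on a trivial bundle which is a local minimum of the Yang--Mills functional. The connections are explicit, and the proof reduces the sign of their Jacobi operator to a weighted matching problem on a finite graph. On the four excluded families the same connections are unstable, so the question for simply connected groups remains open.
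\end{abstract}

\section{Introduction}\label{sec:1}

In the late 1970s Simons discovered that every weakly stable Yang--Mills connection over the round sphere $\mathbb{S}^{n}$, $n\geq 5$, is flat, whatever the bundle and the structure group \cite{BLS}, \cite{BL}. Kobayashi, Ohnita and Takeuchi \cite{KOT} called a compact Riemannian manifold with this property \emph{Yang--Mills unstable}, and they proved that the Cayley plane and $E_{6}/F_{4}$ are further examples. Both pinched manifolds and homogeneous spaces have been studied from this point of view since then (see for example \cite{OP}, \cite{Stern} and \cite{HW}).

For the simply connected, compact, irreducible symmetric spaces the picture is complete with one exception. By \cite{Laq} and \cite{KOT}, the canonical connection is weakly stable unless the space is a sphere of dimension at least five, the Cayley plane, $E_{6}/F_{4}$, or a compact simple Lie group. On a group the canonical connection is unstable. This leaves the question of whether compact simple Lie groups, with their bi-invariant metrics, are Yang--Mills unstable.

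There is some reason to expect that they are. Such a group $G$ has $H^{2}(G;\mathbb{R})=H^{4}(G;\mathbb{R})=0$, so the Chern--Weil bounds that make instantons stable are not available. Passing to a finite quotient does not help the canonical connection either, because it has a destabilising direction which is invariant under translations. To our knowledge, no non-flat weakly stable Yang--Mills connection was known on any compact simple Lie group. Our first theorem shows that they exist.

\begin{theorem}\label{ThmA}
Let $G$ be a compact, connected, simple Lie group of sufficiently large rank with a bi-invariant metric. Suppose $G$ is not isomorphic to $SU(n)$, $Sp(n)$, $Spin(n)$ or $SO(n)$. Then a trivial principal bundle over $G$ carries a non-flat Yang--Mills connection which is a local minimum of the Yang--Mills functional. In particular, $G$ is not Yang--Mills unstable.
\end{theorem}

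Thus, for large $n$, the theorem applies to every proper quotient of $SU(n)$, to $PSp(n)$ and $PSO(2n)$, and to the half-spin groups. The local minima are not global ones, since the bundles also carry flat connections.

To describe the connections, let the Lie algebra $\g$ of $G$ be $\mathfrak{su}(N)$, $\mathfrak{so}(N)$ or $\mathfrak{sp}(N/2)$, acting on $V=\CC^{N}$. Let $\kk\subset\g$ be the standard subalgebra of the same type acting on $\CC^{M}$, where $M<N$, and let $K$ be the simply connected group with Lie algebra $\kk$. In the three cases we put, respectively,
$$c=\frac{M}{N},\qquad c=\frac{M-2}{N-2},\qquad c=\frac{M+2}{N+2}.$$
We write $\theta_{\kk}$ for the orthogonal projection to $\kk$ of the left-invariant Maurer--Cartan form of $G$.

\begin{theorem}\label{ThmB}
For each $\varepsilon>0$ there is an $N_{0}$ with the following property. Suppose that $N\geq N_{0}$ and $\frac{8}{9}<c\leq 1-\varepsilon$, and set
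\begin{equation}\label{tdef}
t=\frac{3+\sqrt{9-8/c}}{4}.
\end{equation}
Then $A=t\theta_{\kk}$ is an irreducible, non-flat Yang--Mills connection on $G\times K$.
\begin{enumerate}
\item If $V$ is not a representation of $G$, then $A$ is a local minimum of the Yang--Mills functional. The null space of the second variation is spanned by infinitesimal gauge transformations and infinitesimal right translations.
\item If $V$ is a representation of $G$, then $A$ is not weakly stable.
\end{enumerate}
\end{theorem}

The number $\frac89$ has a simple origin. Along the line $t\theta_{\kk}$ the energy is proportional to
$$t^{2}\left((1-c)+c(1-t)^{2}\right),$$
and this quartic has a second local minimum exactly when $c>\frac{8}{9}$. The content of the theorem is that the minimum persists under all other variations.

We stress what is not proved. The question above is usually considered for simply connected groups, and Theorem \ref{ThmA} does not settle that case. By part (2) of Theorem \ref{ThmB}, our connections become unstable on the universal cover. We also leave $SO(n)$ and the groups of small rank undecided, and we have not tried to compute $N_{0}$.

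Taking a multiple of the Maurer--Cartan form is a classical way to produce Yang--Mills connections on a group (see for example \cite{DST}), and Laquer \cite{Laq} used Casimir operators to study the stability of canonical connections. For our connections the Jacobi operator is a sum of Casimir-type operators which do not commute, so its spectrum cannot be read off from highest weights. We approximate these operators instead by the tensor contractions that appear in Brauer's algebra \cite{Bra}. In large rank, two contractions sharing an index are almost orthogonal, and this turns the estimate into a problem about matchings.

\section{Background}\label{sec:2}

\subsection{Stability}
Let $A$ be a connection, with curvature $F$, on a principal $K$-bundle over a closed Riemannian manifold. The Yang--Mills functional is $\YM(A)=\frac12\int|F|^{2}$, and its critical points are the solutions of $d_{A}^{\ast}F=0$. For a one-form $u$ with values in the adjoint bundle, and an orthonormal frame $\{e_{a}\}$, put
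$$(\mathcal{F}u)(y)=\sum_{a}[F(e_{a},y),u(e_{a})].$$

\begin{theorem}[Bourguignon--Lawson \cite{BL}]\label{BLthm}
At a Yang--Mills connection $A$, the second variation is
$$H_{A}(u):=\frac{d^{2}}{ds^{2}}\YM(A+su)\Big|_{s=0}=\|d_{A}u\|^{2}+\langle\mathcal{F}u,u\rangle .$$
The forms $d_{A}\chi$ lie in the null space of $H_{A}$, and
$$H_{A}(u)+\|d_{A}^{\ast}u\|^{2}=\langle Ju,u\rangle,\qquad\text{where}\quad J=\nabla^{\ast}\nabla+\Ric+2\mathcal{F}.$$
\end{theorem}

We call $J$ the Jacobi operator.

\begin{definition}
A Yang--Mills connection $A$ is \emph{weakly stable} if $H_{A}\geq0$. It is a \emph{local minimum} if $\YM(A')\geq\YM(A)$ for all $A'$ close to $A$ in the Sobolev norm $W^{r,2}$, where $r$ is a fixed integer with $W^{r,2}\subset C^{1}$.
\end{definition}

Every $u$ can be written as $u_{0}+d_{A}\chi$ with $d_{A}^{\ast}u_{0}=0$, and then $H_{A}(u)=\langle Ju_{0},u_{0}\rangle$. Since also $H_{A}(u)\leq\langle Ju,u\rangle$, the connection is weakly stable if and only if $J\geq0$. In that case the elements of $\ker J$ are coclosed, and the null space of $H_{A}$ is $\ker J\oplus\mathrm{im}\,d_{A}$. We will need the following standard Morse--Bott argument.

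\begin{lemma}\label{MBlem}
Let $A$ be an irreducible Yang--Mills connection with $J\geq0$. Suppose $A_{X}$ is a smooth finite-dimensional family of Yang--Mills connections with $A_{0}=A$, and that its derivative at $X=0$ is an isomorphism onto $\ker J$. Then $A$ is a local minimum.
\end{lemma}

\begin{proof}
By the implicit function theorem, every connection near $A$ can be moved into the slice $A+\ker d_{A}^{\ast}$ by a small gauge transformation, which depends smoothly on the connection. We apply this to the $A_{X}$. Their derivative at $X=0$ is unchanged, as it is already coclosed. Hence every point of the slice near $A$ has the form $A_{X}+b$, with $X$ and $b$ small, $d_{A}^{\ast}b=0$ and $b\perp\ker J$.

By ellipticity, $H_{A}(b)=\langle Jb,b\rangle\geq\delta\|b\|^{2}_{W^{1,2}}$ for some $\delta>0$. The $A_{X}$ are critical points, so they all have the same energy. Expanding the functional at $A_{X}$ gives
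$$\YM(A_{X}+b)-\YM(A)\geq\left(\frac{\delta}{2}-C\|A_{X}-A\|_{C^{1}}-C\|b\|_{C^{0}}\right)\|b\|^{2}_{W^{1,2}},$$
which is non-negative near $A$.
\end{proof}

\subsection{Geometry of the classical groups}
Stability is unaffected by scaling, so we give $G$ the metric defined by minus the Killing form, and give $\kk$ the restricted inner product. On left-invariant fields the Levi-Civita connection is $\nabla_{x}y=\frac12[x,y]$, and $\Ric=\frac14$.

Write $V=U\oplus U^{\perp}$ with $U=\CC^{M}$. In the orthogonal and symplectic cases the invariant bilinear form gives a unitary identification $V\cong V^{\ast}$ which respects this splitting. There is a $\kk$-invariant orthogonal decomposition
$$\g=\kk\oplus\mm,\qquad \mm=\pp\oplus\zz .$$
Here $\pp$ consists of the elements which exchange $U$ and $U^{\perp}$, and $\zz$ commutes with $\kk$. As a $\kk$-module, $\pp_{\CC}$ is a sum of copies of $U$ and $U^{\ast}$.

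We fix an orthonormal basis $\{e_{a}\}$ of $\g$ made up of bases $\{e_{\alpha}\}$ of $\kk$ and $\{e_{i}\}$ of $\mm$. The Casimir operator of a representation $\pi$ of $\g$ is $C(\pi)=-\sum_{a}\pi(e_{a})^{2}$. The constant $c$ is the ratio of the Killing forms of $\kk$ and $\g$, so
\begin{equation}\label{casad}
-\sum_{a}\ad(e_{a})^{2}=1\ \text{ on }\g,\qquad -\sum_{\alpha}\ad(e_{\alpha})^{2}=c\ \text{ on }\kk .
\end{equation}
Throughout, we assume $\frac89<c\leq1-\varepsilon$ and that $N$ is large. In particular $c=M/N+O(1/N)$, and both $M$ and $N-M$ are comparable to $N$. The constants implied by $O(1/N)$ depend only on $\varepsilon$, and for operators this notation refers to the operator norm.

\subsection{The connections}
Write $x_{\kk}$ for the projection of $x\in\g$ to $\kk$. For any $t\in\mathbb{R}$, the curvature of $A=t\theta_{\kk}$ on left-invariant fields is $F(x,y)=t^{2}[x_{\kk},y_{\kk}]-t[x,y]_{\kk}$. Thus
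\begin{equation}\label{curv}
F(x,y)=\begin{cases}-t(1-t)[x,y]& x,y\in\kk,\\ 0& x\in\kk,\ y\in\mm,\\ -t[x,y]_{\kk}& x,y\in\mm.\end{cases}
\end{equation}
For $0<t<1$ the values of $F$ span $\kk$, so $A$ is non-flat and irreducible.

\begin{proposition}\label{YMprop}
For $t\neq0$, the connection $t\theta_{\kk}$ is Yang--Mills if and only if
\begin{equation}\label{YMeq}
ct(3-2t)=1 .
\end{equation}
\end{proposition}

\begin{proof}
We have
$$-(d_{A}^{\ast}F)(y)=t\sum_{\alpha}[e_{\alpha},F(e_{\alpha},y)]-\frac12\sum_{a}F(e_{a},[e_{a},y]).$$
If $y\in\kk$, then (\ref{casad}) and (\ref{curv}) show that this equals
$$t^{2}(1-t)c\,y-\frac12\big(t(1-t)c+t(1-c)\big)y=\frac{t}{2}\big(ct(3-2t)-1\big)y .$$
If $y\in\mm$, the only surviving term is a multiple of the $\kk$-component of $\sum_{i}[e_{i},[e_{i},y]]$. This vector equals $-y-\sum_{\alpha}[e_{\alpha},[e_{\alpha},y]]$, which lies in $\mm$, so the term vanishes.
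\end{proof}

From now on $t$ is the larger root (\ref{tdef}) of Equation (\ref{YMeq}), and we put $D=3-2t$. Then
\begin{equation}\label{consts}
\frac34<t<1,\qquad 1<D<\frac32,\qquad tc=\frac1D,\qquad 1-c=\frac{(1-t)(2t-1)}{tD}.
\end{equation}
The last identity shows that $D-1=2(1-t)\geq2\varepsilon\cdot\frac34$, because $tD>1$ and $2t-1<1$.

\subsection{Computing the Jacobi operator}
Using the left-invariant frame and the metric, we regard a $\kk$-valued one-form as a function $G\to\g\otimes\kk$. By the Peter--Weyl theorem, the complexified space of such functions is a sum of copies of
$$V_{\pi}\otimes\g_{\CC}\otimes\kk_{\CC},$$
where $\pi$ runs over the irreducible representations \emph{of the group $G$}. The field $e_{a}$ differentiates by acting as $\pi_{a}=\pi(e_{a})$ on the first factor. This is the only place where the fundamental group of $G$ enters.

Let $S_{a}$ denote $\ad(e_{a})$ acting on the second factor, and let $T_{a}$ denote $\ad((e_{a})_{\kk})$ acting on the third. We write
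$$\pi\cdot S=\sum_{a}\pi_{a}S_{a},\qquad \pi\cdot T=\sum_{\alpha}\pi_{\alpha}T_{\alpha},\qquad S\cdot T=\sum_{\alpha}S_{\alpha}T_{\alpha}.$$
Finally, let $s$ be the operator on the second factor which equals $t(1-t)$ on $\kk$ and $t$ on $\mm$. It commutes with $S\cdot T$.

\begin{proposition}\label{Jprop}
The Jacobi operator of $A$ acts on $V_{\pi}\otimes\g_{\CC}\otimes\kk_{\CC}$ by
\begin{align}
J_{\pi}&=-\sum_{a}\left(\pi_{a}+\tfrac12S_{a}+tT_{a}\right)^{2}+\tfrac14-2s\,S\cdot T\label{J1}\\
&=C(\pi)+t^{2}c+\tfrac12-\pi\cdot S-2t\,\pi\cdot T-(t+2s)\,S\cdot T.\label{J2}
\end{align}
\end{proposition}

\begin{proof}
The covariant derivative along $e_{a}$ is $\pi_{a}+\frac12S_{a}+tT_{a}$, and $\nabla_{e_{a}}e_{a}=0$. Equation (\ref{curv}) says that $\langle F(x,y),e_{\alpha}\rangle=-\langle s[e_{\alpha},x],y\rangle$, so $\mathcal{F}=-s\,S\cdot T$. Theorem \ref{BLthm} now gives (\ref{J1}). Expanding the square and using (\ref{casad}) gives (\ref{J2}).
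\end{proof}

\section{Reduction to tensors of bounded degree}\label{sec:3}

We first treat the left-invariant variations, for which the calculation is exact. For $X\in\pp$ put
$$u_{X}=t\sum_{\alpha}[e_{\alpha},X]\otimes e_{\alpha}.$$
As a one-form, this is $u_{X}(y)=t[X,y]_{\kk}$.

\begin{lemma}\label{invlem}
If $\pi$ is trivial then $J_{\pi}\geq0$, and its kernel is the complexification of $\{u_{X}:X\in\pp\}$. Moreover $2s\,S\cdot T\leq1$ on $\g_{\CC}\otimes\kk_{\CC}$.
\end{lemma}

\begin{proof}
Here $J_{\pi}=t^{2}c+\frac12-(t+2s)S\cdot T$, and $t^{2}c+\frac12=\frac{3}{2D}$ by (\ref{consts}). Write $C_{\kk}$ for the Casimir operator formed from the $e_{\alpha}$. If $W$ is an irreducible $\kk$-submodule of $\g_{\CC}$, then on $W\otimes\kk_{\CC}$ we have
$$S\cdot T=\tfrac12\big(C_{\kk}(W)+c-C_{\kk}(W\otimes\kk_{\CC})\big).$$
On $\zz_{\CC}\otimes\kk_{\CC}$ this vanishes, so $J_{\pi}>0$ there. On $\kk_{\CC}\otimes\kk_{\CC}$ it is at most $c$, while $t+2s=tD$. Hence
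$$J_{\pi}\geq\frac{3}{2D}-1>0\qquad\text{on }\kk_{\CC}\otimes\kk_{\CC}.$$

It remains to consider $W\subset\pp_{\CC}$, where $t+2s=3t$. By duality we may take $W\cong U$, with highest weight $(1,0,\dots,0)$. The product $W\otimes\kk_{\CC}$ is the sum of one copy of $W$ and two further irreducible modules (see \cite{FH}). Their highest weights are
\begin{center}
\begin{tabular}{|c|c|}
\hline
$\kk$ & Highest weights\\
\hline
$\mathfrak{su}(M)$ & $(2,0,\dots,0,-1)$, \ $(1,1,0,\dots,0,-1)$\\
$\mathfrak{so}(M)$ & $(2,1,0,\dots,0)$, \ $(1,1,1,0,\dots,0)$\\
$\mathfrak{sp}(M/2)$ & $(3,0,\dots,0)$, \ $(2,1,0,\dots,0)$\\
\hline
\end{tabular}
\end{center}
Each exceeds $(1,0,\dots,0)$ by a positive root, so has a strictly larger Casimir constant. Therefore $S\cdot T\leq c/2$, with equality exactly on the copy of $W$. It follows that
$$J_{\pi}\geq\frac{3}{2D}-\frac{3tc}{2}=0\qquad\text{on }\pp_{\CC}\otimes\kk_{\CC},$$
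with equality exactly on these copies. The map $X\mapsto u_{X}$ is $\kk$-equivariant and injective, and it sends $W$ into $W\otimes\kk_{\CC}$. So its image is the kernel.

The last claim follows from the same bounds on $S\cdot T$, since $2t(1-t)c\leq1$ and $tc\leq1$.
\end{proof}

\begin{lemma}\label{highlem}
If $C(\pi)\geq9$ then $J_{\pi}\geq\frac32$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$, the triangle inequality and (\ref{casad}) give
$$\Big(\sum_{a}\big|(\pi_{a}+\tfrac12S_{a}+tT_{a})\xi\big|^{2}\Big)^{1/2}\geq\sqrt{C(\pi)}-\tfrac12-t\sqrt c\geq\tfrac32 .$$
By (\ref{J1}) and Lemma \ref{invlem}, $J_{\pi}\geq\frac94+\frac14-1$.
\end{proof}

The remaining representations can be described uniformly in $N$.

\begin{lemma}\label{lowlem}
Let $\pi$ be a non-trivial irreducible representation of $\g$ with $C(\pi)<9$. For $N$ large, $V_{\pi}$ is contained in a tensor product of $q$ factors, each equal to $V$ or $V^{\ast}$, where
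$$1\leq q<36,\qquad C(\pi)=\frac q2+O(1/N).$$
If $q=1$ then $V_{\pi}$ is $V$ or $V^{\ast}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the highest weight in the usual coordinates, and put $q=\sum_{i}|\lambda_{i}|$.

For $\mathfrak{su}(N)$ we normalise the integers $\lambda_{1}\geq\dots\geq\lambda_{N}$ by $\lambda_{\lceil N/2\rceil}=0$. If $\bar\lambda$ is their mean, then
$$C(\pi)=\frac{1}{2N}\Big(\sum_{i}(\lambda_{i}-\bar\lambda)^{2}+\sum_{i}\lambda_{i}(N+1-2i)\Big).$$
There are at most $N/2$ positive entries and at most $N/2$ negative ones. Chebyshev's sum inequality, applied to each group, shows that the second sum is at least $Nq/2$. So $C(\pi)\geq q/4$.

For $\mathfrak{so}(N)$ and $\mathfrak{sp}(N/2)$, put $h=N-2$ and $h=N+2$ respectively. Then
$$C(\pi)=\frac{1}{2h}\sum_{i=1}^{\lfloor N/2\rfloor}|\lambda_{i}|\big(|\lambda_{i}|+2\rho_{i}\big),$$
where $2\rho_{i}=N-2i$ and $2\rho_{i}=N+2-2i$ respectively. The numbers $2\rho_{i}$ decrease and have mean at least $h/2$, so Chebyshev's inequality again gives $C(\pi)\geq q/4$.

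Thus $q<36$ in every case. For large $N$ this excludes the half-integral weights, and $V_{\pi}$ lies in a product of $q$ copies of $V$ and $V^{\ast}$ by Weyl's construction \cite{FH}. With $q$ bounded, the two displayed formulae give $C(\pi)=q/2+O(1/N)$.
\end{proof}

\section{Combinatorial properties of contraction operators}\label{sec:4}

\subsection{Contractions and matchings}
On $V\otimes V^{\ast}$ let $\Pi$, $\Pi^{U}$ and $\Pi^{\perp}$ be the orthogonal projections onto the lines spanned by the identity maps of $V$, $U$ and $U^{\perp}$. In the orthogonal and symplectic cases this also defines them on $V\otimes V$. In the unitary case we set them equal to zero on $V\otimes V$ and on $V^{\ast}\otimes V^{\ast}$.

Let $P$ exchange the two factors of $V\otimes V$, and let $h$ be as in the proof of Lemma \ref{lowlem}. The usual completeness relations for $\g$ are
$$\sum_{a}e_{a}\otimes e_{a}=\begin{cases}
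-\frac{1}{2N}\left(P-\frac1N\right)&\text{on }V\otimes V,\text{ for }\mathfrak{su}(N),\\[3pt]
\frac{1}{2N}\left(N\Pi-\frac1N\right)&\text{on }V\otimes V^{\ast},\text{ for }\mathfrak{su}(N),\\[3pt]
\frac{1}{2h}\left(N\Pi-P\right)&\text{on }V\otimes V,\text{ for }\mathfrak{so}(N)\text{ and }\mathfrak{sp}(N/2).
\end{cases}$$
The relations for $\kk$ have the same prefactors, with $V$, $N$ and $\Pi$ replaced by $U$, $M$ and $\Pi^{U}$ inside the brackets. Consequently, on any product of two factors $V$ or $V^{\ast}$,
\begin{equation}\label{split}
\sum_{a}e_{a}\otimes e_{a}=\tfrac12\Pi+O(1/N),\qquad\sum_{\alpha}e_{\alpha}\otimes e_{\alpha}=\tfrac c2\Pi^{U}+O(1/N).
\end{equation}

Now consider a longer tensor product, whose factors we call \emph{slots}. We write $\Pi^{U}(v,w)$ for $\Pi^{U}$ acting in the slots $v$ and $w$, and similarly for the other two projections. Projections acting in disjoint pairs of slots commute. For distinct slots $v,w,w'$, contracting the identity tensors gives
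\begin{equation}\label{TL}
\begin{gathered}
\|\Pi^{U}(v,w)\Pi^{U}(v,w')\|\leq\frac1M,\qquad\|\Pi^{\perp}(v,w)\Pi^{\perp}(v,w')\|\leq\frac1{N-M},\\
\Pi^{U}(v,w)\Pi^{\perp}(v,w')=0 .
\end{gathered}
\end{equation}

Recall that a \emph{matching} in a graph is a set of edges, no two of which share a vertex.

\begin{lemma}\label{matchlem}
Let $\Gamma$ be a finite graph with edge weights $0\leq w_{e}\leq3$, and let $\nu(\Gamma)$ be the largest total weight of a matching. Let $\Pi_{e}$ be orthogonal projections indexed by the edges. Suppose that $\Pi_{e}$ and $\Pi_{f}$ commute when $e$ and $f$ are disjoint, and that $\|\Pi_{e}\Pi_{f}\|\leq\eta$ when $e\neq f$ share a vertex. Then
$$\sum_{e}w_{e}\Pi_{e}\leq\nu(\Gamma)+C\eta,$$
where $C$ depends only on the number of edges.
\end{lemma}

\begin{proof}
We use induction on the number of edges. Fix an edge $e$. Let $\Gamma'$ be obtained by deleting $e$, and let $\Gamma''$ be obtained by deleting $e$ and every edge that meets it. Let $Y$, $Y'$ and $Y''$ be the weighted sums of projections for $\Gamma$, $\Gamma'$ and $\Gamma''$.

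The projection $\Pi_{e}$ commutes with $Y''$, and $\Pi_{e}(Y'-Y'')=O(\eta)$. Hence
$$Y=\Pi_{e}(w_{e}+Y'')\Pi_{e}+(1-\Pi_{e})Y'(1-\Pi_{e})+O(\eta).$$
By induction, $Y\leq\max\{w_{e}+\nu(\Gamma''),\,\nu(\Gamma')\}+O(\eta)$, and this maximum is $\nu(\Gamma)$.
\end{proof}

The operator $\Pi$ mixes $U$ with $U^{\perp}$. The next lemma replaces it by operators which do not.

\begin{lemma}\label{CSlem}
Put $\beta=\dfrac{7(D-1)}{4D}$. For $N$ large we have $\Pi\leq\frac75\Pi^{U}+\beta\,\Pi^{\perp}$.
\end{lemma}

\begin{proof}
Put $r=M/N$. The unit vectors spanning the ranges of the three projections are related by $\omega=\sqrt r\,\omega^{U}+\sqrt{1-r}\,\omega^{\perp}$. By the Cauchy--Schwarz inequality, it is enough to show that
$$\frac57r+\frac{1-r}{\beta}\leq1 .$$
By (\ref{consts}), we have $(1-c)/\beta=2(2t-1)/(7t)\leq\frac27$. So with $c$ in place of $r$, the left-hand side is at most $1-\frac57\varepsilon$. The claim follows because $r=c+O(1/N)$ and $\beta$ is bounded below in terms of $\varepsilon$.
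\end{proof}

\subsection{Application to the Jacobi operator}
Let $\pi$ and $q$ be as in Lemma \ref{lowlem}. We embed
$$V_{\pi}\otimes\g_{\CC}\otimes\kk_{\CC}\ \subset\ \mathcal{T}:=(V_{1}\otimes\dots\otimes V_{q})\otimes(V\otimes V^{\ast})\otimes(U\otimes U^{\ast}),$$
where each $V_{i}$ is $V$ or $V^{\ast}$. The embedding is isometric up to a constant factor. We name the slots $v_{1},\dots,v_{q}$, then $\sigma_{1},\sigma_{2}$, then $\tau_{1},\tau_{2}$. Let $E_{j}$ be the projection onto $U$ (or $U^{\ast}$) in the slot $\sigma_{j}$.

\begin{lemma}\label{modellem}
The operator $J_{\pi}$ is the restriction, to an invariant subspace, of a self-adjoint operator $\widehat J$ on $\mathcal{T}$ satisfying
\begin{equation}\label{model}
\begin{split}
2D\widehat J={}&3+qD-D\sum_{i,j}\Pi(v_{i},\sigma_{j})-2\sum_{i,j}\Pi^{U}(v_{i},\tau_{j})\\
&-(3-2tE_{1}E_{2})\sum_{i,j}\Pi^{U}(\sigma_{i},\tau_{j})+O(1/N).
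\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The operators $\pi\cdot S$, $\pi\cdot T$ and $S\cdot T$ extend naturally to $\mathcal{T}$, and $E_{1}E_{2}$ commutes with $S\cdot T$. For $x\in\g_{\CC}$, the block $E_{1}E_{2}x$ differs from $x_{\kk}$ by a multiple of the identity of $U$, and this multiple is annihilated by every $S_{\alpha}$. Hence, on $\g_{\CC}\otimes\kk_{\CC}$,
$$(t+2s)\,S\cdot T=(3t-2t^{2}E_{1}E_{2})\,S\cdot T .$$
We define $\widehat J$ by making this substitution in (\ref{J2}), keeping $C(\pi)$ as a scalar. Each of $\pi\cdot S$, $\pi\cdot T$ and $S\cdot T$ is a sum of boundedly many two-slot operators of the form (\ref{split}). Equation (\ref{model}) now follows from $C(\pi)=q/2+O(1/N)$, $tc=1/D$ and $t^{2}c+\frac12=\frac3{2D}$.
\end{proof}

\begin{proposition}\label{mainprop}
If $q\geq2$ then
$$J_{\pi}\geq\frac{D-1}{8D}-O(1/N).$$
In particular, $J_{\pi}>0$ for $N$ large.
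\end{proposition}

\begin{proof}
We apply Lemma \ref{CSlem} to each term $\Pi(v_{i},\sigma_{j})$ in (\ref{model}). The resulting lower bound for $2D\widehat J$ commutes with $E_{1}$ and $E_{2}$, so we may work on one of their joint eigenspaces. There each $\sigma_{j}$ takes values either in $U$ or in $U^{\perp}$ (or the dual), and we call it \emph{inner} or \emph{outer} accordingly. On this eigenspace the bound has the form
$$2D\widehat J\geq3+qD-\sum_{e}w_{e}\Pi_{e}-O(1/N),$$
where $e$ runs over the edges of a graph whose vertices are the slots. The possible edges are listed below.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Edge & Projection & Weight\\
\hline
$v_{i}\tau_{j}$ & $\Pi^{U}$ & $2$\\
$v_{i}\sigma_{j}$, with $\sigma_{j}$ inner & $\Pi^{U}$ & $7D/5$\\
$v_{i}\sigma_{j}$, with $\sigma_{j}$ outer & $\Pi^{\perp}$ & $7(D-1)/4$\\
$\sigma_{i}\tau_{j}$, with both $\sigma_{1}$ and $\sigma_{2}$ inner & $\Pi^{U}$ & $D$\\
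$\sigma_{i}\tau_{j}$, with $\sigma_{i}$ the only inner slot & $\Pi^{U}$ & $3$\\
\hline
\end{tabular}
\end{center}
By (\ref{TL}), Lemma \ref{matchlem} applies with $\eta=O(1/N)$. It therefore suffices to prove that every matching satisfies
$$\Lambda:=3+qD-(\text{weight of the matching})\geq\frac{D-1}{4}.$$

We assign to each $v_{i}$ the number $D$ minus the weight of the matching edge at $v_{i}$, if there is one. This number is
$$D,\qquad D-2,\qquad-\frac{2D}{5},\qquad\frac{7-3D}{4},$$
according as $v_{i}$ is unmatched, matched to some $\tau_{j}$, matched to an inner slot, or matched to an outer slot. Since $1<D<\frac32$, the middle two numbers are negative and $0<\frac{7-3D}{4}<D$. The quantity $\Lambda$ equals $3$, plus the sum of these numbers, minus the weights of the edges $\sigma_{i}\tau_{j}$ in the matching. There are four cases.
\begin{enumerate}
\item There is no edge $\sigma_{i}\tau_{j}$. At most two of the $v_{i}$ are matched to the $\tau_{j}$, and at most two to inner slots. So
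$$\Lambda\geq3+2(D-2)-\tfrac45D=\tfrac65D-1>\tfrac15 .$$
\item Both $\sigma_{1}$ and $\sigma_{2}$ are inner, and there is one edge $\sigma_{i}\tau_{j}$. Then
$$\Lambda\geq3-D+(D-2)-\tfrac25D=1-\tfrac25D>\tfrac25 .$$
\item Both are inner, and there are two such edges. Every $v_{i}$ is unmatched, so $\Lambda=3-2D+qD\geq3$.
\item Exactly one is inner, and it is matched to some $\tau_{j}$. At most one $v_{i}$ can be matched to the other $\tau$ slot, and each remaining $v_{i}$ contributes at least $\frac{7-3D}{4}$. As $q\geq2$,
$$\Lambda\geq(D-2)+\frac{7-3D}{4}=\frac{D-1}{4}.$$
\end{enumerate}
Since $\frac{D-1}{4}<\frac18$, the required bound holds in every case. The final assertion follows because $D-1$ is bounded below in terms of $\varepsilon$.
\end{proof}

The hypothesis $q\geq2$ is essential in case (4), as the next result shows.

\begin{proposition}\label{negprop}
If $V_{\pi}=V^{\ast}$ then $J_{\pi}$ has an eigenvalue equal to $\dfrac{D-2}{2D}+O(1/N)$. This is negative for $N$ large.
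\end{proposition}

\begin{proof}
Let $\xi\in\mathcal{T}$ be the product of the unit vector $\omega^{U}$ in the slots $(v_{1},\tau_{1})$, the same vector in the slots $(\sigma_{1},\tau_{2})$, and a unit vector of $(U^{\perp})^{\ast}$ in the slot $\sigma_{2}$. Then $E_{1}E_{2}\xi=0$, and $\xi$ is fixed by $\Pi^{U}(v_{1},\tau_{1})$ and by $\Pi^{U}(\sigma_{1},\tau_{2})$.

The projections in (\ref{model}) which involve $\sigma_{2}$ annihilate $\xi$. The remaining ones send $\xi$ to a vector of length $O(1/N)$. This follows from (\ref{TL}), once we note that $|\Pi(v_{1},\sigma_{1})\xi|\leq|\Pi^{U}(v_{1},\sigma_{1})\xi|$. Hence
$$2D\widehat J\xi=(3+D-2-3)\xi+O(1/N).$$

Let $\xi'$ be the orthogonal projection of $\xi$ to $V^{\ast}\otimes\g_{\CC}\otimes\kk_{\CC}$. In the unitary case the projection removes two traces, and $|\xi'|^{2}=1+O(1/N)$. In the other cases it antisymmetrises or symmetrises in the $\sigma$ slots and in the $\tau$ slots. Exchanging the $\sigma$ slots makes $\xi$ orthogonal to itself, with or without an exchange of the $\tau$ slots. Exchanging only the $\tau$ slots gives an inner product of modulus $1/M$. So in these cases $|\xi'|^{2}=\frac14+O(1/N)$.

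The projection commutes with $\widehat J$, because its range is an invariant subspace. Therefore
$$\Big|J_{\pi}\xi'-\frac{D-2}{2D}\xi'\Big|=O(1/N)\,|\xi'|,$$
and the result follows since $J_{\pi}$ is self-adjoint.
\end{proof}

\section{Proof of Theorems \ref{ThmA} and \ref{ThmB}}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Proposition \ref{YMprop} and Equation (\ref{curv}), $A$ is an irreducible, non-flat Yang--Mills connection.

Suppose that $V$ is not a representation of $G$. Then neither is $V^{\ast}$. By Lemma \ref{lowlem}, every non-trivial irreducible representation $\pi$ of $G$ has either $C(\pi)\geq9$ or $2\leq q<36$. So Lemma \ref{highlem} and Proposition \ref{mainprop} show that $J_{\pi}>0$ for all such $\pi$, once $N\geq N_{0}(\varepsilon)$. Together with Lemma \ref{invlem}, this gives
$$J\geq0,\qquad\ker J=\{u_{X}:X\in\pp\}.$$
For $X\in\pp$, let $A_{X}$ be the pull-back of $A$ under right translation by $\exp(-X)$, so that
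$$A_{X}(y)=t\big(\mathrm{Ad}_{\exp X}\,y\big)_{\kk}.$$
Right translations are isometries, so each $A_{X}$ is a Yang--Mills connection. The derivative of the family at $0$ is the isomorphism $X\mapsto u_{X}$ onto $\ker J$. This identifies the null space of the second variation, and Lemma \ref{MBlem} shows that $A$ is a local minimum.

Suppose instead that $V$ is a representation of $G$. Then $V^{\ast}$ occurs in the Peter--Weyl decomposition, and Proposition \ref{negprop} gives $J$ a negative eigenvalue. Hence $A$ is not weakly stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
A compact simple Lie group of rank greater than eight has Lie algebra $\mathfrak{su}(N)$, $\mathfrak{so}(N)$ or $\mathfrak{sp}(N/2)$. The only connected groups with these Lie algebras on which $V$ is defined are $SU(N)$, $Spin(N)$, $SO(N)$ and $Sp(N/2)$. So, by hypothesis, $V$ is not a representation of $G$.

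Take $\varepsilon=\frac1{20}$, and let $M$ be an even integer nearest to $\frac9{10}N$. For large $N$ we have $\frac89<c\leq1-\varepsilon$, and part (1) of Theorem \ref{ThmB} provides the required connection.
\end{proof}

\end{document}
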